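\documentclass[12pt,centertags,oneside]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Counting generators of small height in number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the number of generators of bounded height of a number field in terms
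of its discriminant. The bound is uniform in the degree, and its exponent is
optimal up to an absolute constant. We answer a question of Ellenberg on such
generators, and we characterize the fields that contain exponentially many
elements of bounded height.
\end{abstract}
\maketitle

\section{Introduction}
Let $K$ be a number field of degree $n\ge2$ and absolute discriminant $D$, and
let $H$ be the absolute multiplicative Weil height. Write $N_K(X)$ for the
number of $\beta$ with $K=\Q(\beta)$ and $H(\beta)^n\le X$. For fixed $K$ and
$X\to\infty$, Schanuel's theorem \cite{Schanuel} shows that $N_K(X)$ is
asymptotic to a multiple of $X^2$. Loher and Masser \cite{LM} proved the
uniform bound $O(X^2n\log n)$, which does not involve $D$. At the other end of
the range, Silverman \cite{Silverman} showed that $N_K(X)=0$ when $X$ is below
a constant multiple of $D^{1/(2n-2)}$. Ellenberg and Venkatesh \cite{EV} used
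this vanishing to bound the $\ell$-torsion of class groups. Ellenberg
\cite{Ellenberg} then proposed to count small generators instead of excluding
them. He introduced the quantities
\[
M_{K,\ell}=\inf_{X\ge1}X^{-1/\ell}\bigl(1+N_K(X)\bigr),\qquad
f(\ell,n)=\liminf_{[K:\Q]=n,\ D\to\infty}\frac{-\log M_{K,\ell}}{\log D}.
\]
Silverman's bound gives
\begin{equation}\label{eq:EV}
f(\ell,n)\ge\frac1{2\ell(n-1)},
\end{equation}
and Ellenberg asked whether $f(\ell,n)$ is ever larger. Frei and Widmer
\cite{FW} exploited the idea on average over families of fields. Widmer
\cite{Widmer} showed that \eqref{eq:EV} is an equality for $\ell\ge n/2$. To
our knowledge, no case of strict inequality was known.

Our first result decides the question for every $\ell$ and $n$, and gives the
order of magnitude of $f$.

\begin{theorem}\label{t:Ellenberg}
Let $\ell,n\ge2$ be integers. Equality holds in \eqref{eq:EV} if and only if
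$n\le4\ell$. For $n>4\ell$ we have
\[
\frac1{4\cdot10^5\,\ell^2}\le f(\ell,n)\le\frac1{\ell^2}.
\]
\end{theorem}

In particular, $f(\ell,n)$ does not tend to $0$ as $n\to\infty$.

Throughout, $h=\log H$, and $\delta=\delta_K=D^{1/n}$ is the root discriminant.
By Minkowski's bound, $\log\delta_K$ is at least a positive absolute constant
for $K\ne\Q$. A \emph{generator} is an element $\beta$ with $K=\Q(\beta)$. The
lower bound in Theorem \ref{t:Ellenberg} comes from the following estimate,
which is our main result.

\begin{theorem}\label{t:main}
For every number field $K$ of degree $n\ge2$ and every $X\ge1$,
\[
N_K(X)\le\exp\left(10^5\,\frac{\log^2(2^nX)}{\log D}\right).
\]
Equivalently, for $T\ge1$, at most $\exp(10^5n\log^2(2T)/\log\delta)$
generators satisfy $H(\beta)\le T$.
\end{theorem}

\begin{remark}
\begin{enumerate}[(1)]
\item For fixed $n$, the theorem gives $N_K(D^\eta)\le D^{10^5\eta^2+o(1)}$,
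    in place of the exponent $2\eta$ of \cite{LM}. The order $\eta^2$ is
    optimal (Corollary \ref{c:phi}).
\item The restriction to generators is necessary. For a fixed field $F$, the
    fields $F(\sqrt p)$ have unbounded discriminant, and all of them contain
    $F$.
\end{enumerate}
\end{remark}

Theorem \ref{t:main} also applies when the height is bounded and the degree
grows. Fields of bounded root discriminant, such as the layers of a class field
tower, have exponentially many elements of bounded height. They turn out to be
the only source of this behavior.

\begin{cor}\label{c:iff}
Let $(K_i)$ be a sequence of number fields whose degrees $n_i$ tend to
infinity. The following conditions are equivalent:
\begin{enumerate}[(a)]
\item There are $T\ge1$ and $\epsilon>0$ such that, for all large $i$, at
    least $e^{\epsilon n_i}$ elements $\beta\in K_i$ satisfy $H(\beta)\le T$.
\item There are subfields $F_i\subseteq K_i$ for which both $[K_i:F_i]$ and
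    $\delta_{F_i}$ are bounded.
\end{enumerate}
\end{cor}

Harris and Yin \cite{HY} study this regime for algebraic integers in cyclotomic
fields. The next corollary allows arbitrary elements of arbitrary abelian
fields.

\begin{cor}\label{c:abelian}
There is an absolute constant $C$ with the following property. If $K/\Q$ is
abelian of degree $n\ge2$ and $T\ge1$, then at most
$\exp(Cn\log^2(2T)/\log n)$ elements $\beta\in K$ satisfy $H(\beta)\le T$.
\end{cor}

The proof of Theorem \ref{t:main} starts from Hilbert's factorization of the
different \cite{Hilbert}, which spreads the discriminant over the pairs of
embeddings of $K$. Silverman's inequality uses one pair at a time. We use many
pairs at once, in an interpolation determinant of the kind introduced in
\cite{BP} and \cite{HB}. This shows that the multilinear monomials in randomly
chosen conjugates span an unexpectedly small space of functions on the set of
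small generators. Two combinatorial ideas enter this step: Pajor's form
\cite{Pajor} of the Sauer--Shelah lemma, and the exposure argument of Kleitman
and Winston \cite{KW}. Welch's trace inequality \cite{Welch} turns the rank
bound into a covering by few caps. On each cap, a twisted height in the sense of
Roy and Thunder \cite{RT} decreases by a fixed amount, and we iterate. The exact
threshold $n=4\ell$ needs a separate count of the generators in one orbit of
$\mathrm{PGL}_2(\Q)$.

Section \ref{s:ram} establishes the rank bound (Proposition \ref{p:rank}). The
results above are deduced in Section \ref{s:proofs}. Section \ref{s:final}
describes what remains open.

\section{A consequence of ramification}\label{s:ram}

Let $\Sigma$ be the set of the $n$ embeddings $K\to\CC$, and let
$M\subseteq\CC$ be the field generated by their images.

\begin{defn}
For distinct $\sigma,\tau\in\Sigma$, let $\mathfrak e_{\sigma\tau}$ be the
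ideal of $\cO_M$ generated by the differences $\sigma\gamma-\tau\gamma$ with
$\gamma\in\cO_K$. The \emph{weight} of the pair is
\[
w(\sigma,\tau)=\frac{\log\mathrm N\mathfrak e_{\sigma\tau}}{[M:\Q]}\ge0 .
\]
We set $w(\sigma,\sigma)=0$. For $J\subseteq\Sigma$, let $w(J)$ be the sum of
the weights of the unordered pairs in $J$.
\end{defn}

\begin{prop}\label{p:rank}
Let $T\ge1$, and let $\Theta$ be a nonempty set of generators with
$H(\beta)\le T$. Put
\[
L=\log(2T),\qquad \kappa=nL/\log\delta .
\]
Choose $\sigma_1,\dots,\sigma_m\in\Sigma$ independently and uniformly at
random. Let $r$ be the dimension of the subspace of $(\CC^2)^{\otimes m}$
spanned by the tensors
\[
(1,\sigma_1\beta)\otimes\dots\otimes(1,\sigma_m\beta),\qquad\beta\in\Theta .
\]
Then $\kappa>1/2$ and $\E r\le e^{34\kappa}(5/3)^m$.
\end{prop}

We need three lemmas. The first is classical, and we recall its proof.

\begin{lemma}\label{l:local}
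Let $v$ be a place of $M$ above a prime $p$. There are a finite extension of
$M_v$, with valuation ring $\cO$, and elements $\theta_\sigma\in\cO$
$(\sigma\in\Sigma)$ such that:
\begin{enumerate}[(a)]
\item for each $\gamma\in\cO_K\otimes\Z_p$ there is $P\in\cO[x]$ with
    $\sigma\gamma=P(\theta_\sigma)$ for all $\sigma$;
\item $\theta_\sigma-\theta_\tau$ generates $\mathfrak e_{\sigma\tau}\cO$ for
    all $\sigma\ne\tau$.
\end{enumerate}
Moreover, for every $\sigma\in\Sigma$,
\begin{equation}\label{eq:row}
\sum_{\tau\in\Sigma}w(\sigma,\tau)=\log\delta .
\end{equation}
\end{lemma}

\begin{proof}
Let $R$ be the ring of integers of a finite unramified extension of $\Q_p$. We
choose it so that its residue field has at least $n$ elements and contains the
residue fields of $K$ above $p$. Then $\cO_K\otimes R$ is a product of at most
$n$ totally ramified extensions $R[\pi_i]$, where $\pi_i$ is a uniformizer.
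Choose $u_i\in R$ pairwise distinct modulo $p$, and put
$\theta=(u_i+\pi_i)_i$. The minimal polynomials of the components of $\theta$
are pairwise coprime modulo $p$. Hence $\cO_K\otimes R=R[\theta]$.

Take $\cO$ containing $R$, extend each $\sigma$ by $R$-linearity, and put
$\theta_\sigma=\sigma\theta$. Then (a) holds, and it shows that
$\theta_\sigma-\theta_\tau$ divides every $\sigma\gamma-\tau\gamma$. Since
$\theta$ is an $R$-linear combination of elements of $\cO_K$, we get (b).

The product $\prod_{\sigma\ne\tau}(\theta_\sigma-\theta_\tau)$ is, up to sign,
the discriminant of $R[\theta]$, so it generates $D\cO$. As $v$ is arbitrary,
$\sum_{\sigma,\tau}w(\sigma,\tau)=\log D$. The group $\mathrm{Gal}(M/\Q)$
preserves $w$ and is transitive on $\Sigma$. This gives \eqref{eq:row}.
\end{proof}

In the next lemma, $h(\gamma_1:\dots:\gamma_k)$ is the absolute logarithmic
projective height, defined with the maximum norm at all places.

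\begin{lemma}\label{l:det}
Let $J\subseteq\Sigma$ have $k\ge2$ elements.
\begin{enumerate}[(a)]
\item If $\gamma_1,\dots,\gamma_k\in K$ and
    $\det(\sigma\gamma_t)_{\sigma\in J,\,t\le k}\ne0$, then
    \[w(J)\le k\,h(\gamma_1:\dots:\gamma_k)+\tfrac k2\log k .\]
\item If the tensors $\bigotimes_{\sigma\in J}(1,\sigma\beta)$, with
    $\beta\in K$ and $H(\beta)\le T$, span $(\CC^2)^{\otimes J}$, then
    $w(J)\le4k\log(2T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We normalize the absolute values of $M$ to extend the usual ones on $\Q$. At a
finite place $v$ we use the notation of Lemma \ref{l:local}, and we write
$|\mathfrak e_{\sigma\tau}|_v=|\theta_\sigma-\theta_\tau|_v$. Products over
pairs run over the unordered pairs in $J$.

(a) Let $\Delta$ be the determinant and let $v\mid p$. Choose
$a\in(K\otimes\Q_p)^\times$ such that the $a\gamma_t$ lie in
$\cO_K\otimes\Z_p$ and generate the unit ideal. Then
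$|\sigma a|_v^{-1}=\max_t|\sigma\gamma_t|_v$. By Lemma \ref{l:local}, we have
$\Delta\prod_{\sigma\in J}\sigma a=\det(P_t(\theta_\sigma))$ for some
$P_t\in\cO[x]$. This is divisible by the Vandermonde determinant of the
$\theta_\sigma$. Therefore
\[
|\Delta|_v\le\prod_{\{\sigma,\tau\}}|\mathfrak e_{\sigma\tau}|_v
\prod_{\sigma\in J}\max_t|\sigma\gamma_t|_v .
\]
At an infinite place, Hadamard's inequality gives the same bound with $k^{k/2}$
in place of the first product. The product formula yields (a).

(b) There are $\beta_1,\dots,\beta_{2^k}\in K$ with $H(\beta_t)\le T$ and
\[
\Delta=\det\Bigl(\prod_{\sigma\in S}\sigma\beta_t\Bigr)_{S\subseteq J,\ t\le2^k}\ne0 .
\]
Let $v\mid p$. As in (a), choose $a_t\in(K\otimes\Q_p)^\times$ such that $a_t$
and $a_t\beta_t$ are integral and generate the unit ideal. Let
$A_t,B_t\in\cO[x]$ represent these two elements as in Lemma \ref{l:local}. Then
$\Delta\prod_t\prod_{\sigma\in J}\sigma a_t$ is the value at $(\theta_\sigma)$
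of the polynomial
\[
\Phi=\det\Bigl(\prod_{\sigma\in S}B_t(x_\sigma)
\prod_{\sigma\in J\setminus S}A_t(x_\sigma)\Bigr)_{S,t}
\in\cO[x_\sigma:\sigma\in J].
\]
Fix $\sigma\ne\tau$ in $J$. For each of the $2^{k-2}$ sets
$S\subseteq J\setminus\{\sigma,\tau\}$, the rows $S\cup\{\sigma\}$ and
$S\cup\{\tau\}$ are congruent modulo $x_\sigma-x_\tau$. Hence
$(x_\sigma-x_\tau)^{2^{k-2}}$ divides $\Phi$. The polynomial ring is factorial,
and distinct pairs give non-associate primes. So the product of these powers
divides $\Phi$, and
\[
|\Delta|_v\le\prod_{\{\sigma,\tau\}}|\mathfrak e_{\sigma\tau}|_v^{2^{k-2}}
\prod_t\prod_{\sigma\in J}\max(1,|\sigma\beta_t|_v).
\]
At an infinite place, Hadamard's inequality gives the same bound with
$(2^{k/2})^{2^k}$ in place of the first product. By the product formula,
$2^{k-2}w(J)\le2^kk(\log T+\frac12\log2)$.
\end{proof}

Applying (a) to $1,\beta$ for a generator $\beta$, we obtain
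\begin{equation}\label{eq:pair}
w(\sigma,\tau)\le2h(\beta)+\log2\qquad(\sigma,\tau\in\Sigma).
\end{equation}
Together with \eqref{eq:row}, this gives $N_K(X)=0$ for
$X<2^{-n/2}D^{1/(2n-2)}$, and hence \eqref{eq:EV}.

Let $V\subseteq(\CC^2)^{\otimes m}$ be a subspace. We say that $V$
\emph{shatters} $J\subseteq\{1,\dots,m\}$ if there are linear forms $\lambda_i$
on $\CC^2$, for $i\notin J$, such that contraction with these forms maps $V$
onto $(\CC^2)^{\otimes J}$. Surjectivity is a Zariski open condition on
$(\lambda_i)$. The following is a linear analogue of Pajor's lemma.

\begin{lemma}\label{l:shatter}
The subspace $V$ shatters at least $\dim V$ sets.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being clear. For $c\in\CC$, let
$u_c=(1,c)$, and let $\lambda_c\ne0$ be a form vanishing at $u_c$. Consider the
subspaces
\[
V_c'=(\mathrm{id}\otimes\lambda_c)V,\qquad V_c''=\{x\mid x\otimes u_c\in V\}
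\]
of $(\CC^2)^{\otimes(m-1)}$. Their dimensions add up to $\dim V$. There are
only finitely many families of subsets, so we can choose $c\ne d$ such that
$V_c''$ and $V_d''$ shatter the same sets.

Every set shattered by $V_c'$ is shattered by $V$ and does not contain $m$. If
$V_c''$ shatters $J$, then by openness one choice of forms works for both
$V_c''$ and $V_d''$. The corresponding contraction of $V$ contains
$(\CC^2)^{\otimes J}\otimes u_c$ and $(\CC^2)^{\otimes J}\otimes u_d$. Thus $V$
shatters $J\cup\{m\}$. In total, $V$ shatters at least
$\dim V_c'+\dim V_c''$ sets.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:rank}]
By \eqref{eq:pair}, all weights are at most $2L$. So \eqref{eq:row} gives
$\log\delta\le2L(n-1)$, and $\kappa>1/2$.

Call $J\subseteq\{1,\dots,m\}$ \emph{light} if
\[
\sum_{i,j\in J,\ i<j}w(\sigma_i,\sigma_j)\le4L\,\#J .
\]
Suppose that the span in the proposition shatters $J$. A contraction of a pure
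tensor is a multiple of its $J$-part. Hence the tensors
$\bigotimes_{i\in J}(1,\sigma_i\beta)$ span $(\CC^2)^{\otimes J}$. In
particular, the $\sigma_i$ with $i\in J$ are distinct, since otherwise all these
tensors would be symmetric in two factors. By Lemma \ref{l:det}(b), $J$ is
light; this is trivial if $\#J\le1$. By Lemma \ref{l:shatter}, $r$ is at most
the number of light sets.

It therefore suffices to show that a given set of size $k$ is light with
probability at most $e^{34\kappa}(2/3)^k$. We may take $J=\{1,\dots,k\}$. For
$1\le t\le k$, put
\[
s_t(\sigma)=\sum_{i<t}w(\sigma,\sigma_i),\qquad
U_t=\{\sigma\in\Sigma\mid s_t(\sigma)<32L\}.
\]
Let $Y_t$ be the indicator of the event $\sigma_t\notin U_t$, and let
\[
Z_t=\frac1{\log\delta}\sum_{\sigma\in U_t}w(\sigma,\sigma_t).
\]
By \eqref{eq:row}, we have $0\le Z_t\le1$. Given
$\sigma_1,\dots,\sigma_{t-1}$, the means of $Y_t$ and $Z_t$ are $1-\#U_t/n$ and
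$\#U_t/n$. So $Y_t+Z_t$ lies in $[0,2]$ and has conditional mean $1$. By
convexity, the conditional mean of $e^{-Y_t-Z_t}$ is at most $(1+e^{-2})/2$.

For each $\sigma$, the times $t$ with $\sigma\in U_t$ form an initial segment.
The sum of $w(\sigma,\sigma_t)$ over this segment is less than $32L+2L$. Hence
$\sum_tZ_t\le34\kappa$ always. If $J$ is light, then
$\sum_ts_t(\sigma_t)\le4Lk$, so $\sum_tY_t\le k/8$. By Markov's inequality, $J$
is light with probability at most
\[
e^{34\kappa+k/8}\Bigl(\frac{1+e^{-2}}2\Bigr)^k\le e^{34\kappa}(2/3)^k .\qedhere
\]
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

A \emph{metric} is a family $g=(g_\sigma)_{\sigma\in\Sigma}$ of positive
definite Hermitian forms of determinant $1$ on $\CC^2$. For $\beta\in K$, let
$e_\sigma(\beta)$ be the $g_\sigma$-unit vector in the direction of
$(1,\sigma\beta)$. Define
\[
\omega_g(\beta,\beta')=\frac1n\sum_{\sigma\in\Sigma}
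\bigl|g_\sigma(e_\sigma(\beta),e_\sigma(\beta'))\bigr|^2\in[0,1].
\]

\begin{prop}\label{p:pack}
Let $\Theta$ and $\kappa$ be as in Proposition \ref{p:rank}, and let $g$ be any
metric. If $\omega_g(\beta,\beta')\le11/20$ for all distinct
$\beta,\beta'\in\Theta$, then $\#\Theta\le e^{245\kappa}$.
\end{prop}

\begin{proof}
Put $N=\#\Theta$, which is finite by Northcott's theorem. Let $G$ be the Gram
matrix of the unit tensors $\bigotimes_{i\le m}e_{\sigma_i}(\beta)$,
$\beta\in\Theta$. Its rank is the number $r$ of Proposition \ref{p:rank}, so
$N^2=(\tr G)^2\le r\tr(G^2)$. Since the $\sigma_i$ are independent,
\[
\E\tr(G^2)=\sum_{\beta,\beta'\in\Theta}\omega_g(\beta,\beta')^m
\le N+N^2(11/20)^m .
\]
The Cauchy--Schwarz inequality gives $N^2\le\E r\cdot\E\tr(G^2)$. By
Proposition \ref{p:rank},
\[
1\le e^{34\kappa}\bigl((5/3)^m/N+(11/12)^m\bigr).
\]
Let $a=34\kappa+\log2$ and $m=\lceil a/\log(12/11)\rceil$. Then
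$e^{34\kappa}(11/12)^m\le1/2$, so $N\le e^a(5/3)^m$. As
$\log(5/3)/\log(12/11)<5.871$ and $\kappa>1/2$, we obtain
\[
\log N\le6.871a+0.511\le233.7\kappa+5.3\le245\kappa .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $\Theta$ be the set of all generators with $H(\beta)\le T=X^{1/n}$. We may
assume that it is nonempty, and we define $L$ and $\kappa$ as before. Let
$\mathfrak d(\beta)=\{a\in\cO_K\mid a\beta\in\cO_K\}$. For a metric $g$, put
\[
h_g(\beta)=\frac1n\log\mathrm N\mathfrak d(\beta)
+\frac1n\sum_{\sigma\in\Sigma}\log\lVert(1,\sigma\beta)\rVert_{g_\sigma}.
\]
For real $t$, let $\nu(t)$ be the maximum, over all metrics $g$, of the number
of $\beta\in\Theta$ with $h_g(\beta)\le t$.

The standard metric satisfies $h_g\le h+\frac12\log2$, so $\nu(L)=\#\Theta$. If
$\beta\ne\beta'$, then $(\beta-\beta')\mathfrak d(\beta)\mathfrak d(\beta')$ is
a nonzero integral ideal. Since $g_\sigma$ has determinant $1$, we also have
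\[
|\sigma\beta-\sigma\beta'|\le
\lVert(1,\sigma\beta)\rVert_{g_\sigma}\lVert(1,\sigma\beta')\rVert_{g_\sigma}.
\]
It follows that $h_g(\beta)+h_g(\beta')\ge0$. Thus $\nu(t)\le1$ for $t<0$.

We claim that
\begin{equation}\label{eq:step}
\nu(t)\le e^{245\kappa}\,\nu(t-1/400).
\end{equation}
Fix $g$. Among the $\beta\in\Theta$ with $h_g(\beta)\le t$, choose a maximal
subset whose distinct members have $\omega_g\le11/20$. Call its members
\emph{centers}. By Proposition \ref{p:pack}, there are at most $e^{245\kappa}$
centers. By maximality, every $\beta\in\Theta$ with $h_g(\beta)\le t$ satisfies
$\omega_g(\beta,\beta_0)>11/20$ for some center $\beta_0$.

Given $\beta_0$, complete each $e_\sigma(\beta_0)$ to a $g_\sigma$-orthonormal
basis. In these coordinates, define a new metric by
\[
\lVert(x,y)\rVert_{g'_\sigma}^2=\rho^{-1}|x|^2+\rho|y|^2,\qquad\rho=\sqrt{11/9}.
\]
If $\omega=\omega_g(\beta,\beta_0)>11/20$, then concavity of the logarithm gives
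\[
h_{g'}(\beta)-h_g(\beta)\le\tfrac12\log\bigl(\omega/\rho+(1-\omega)\rho\bigr)
\le\tfrac14\log\tfrac{99}{100}<-\tfrac1{400}.
\]
So each center accounts for at most $\nu(t-1/400)$ elements. This proves
\eqref{eq:step}.

We apply \eqref{eq:step} $\lfloor400L\rfloor+1\le402L$ times, starting from
$t=L$. This gives
\[
\log\#\Theta\le245\cdot402\,\kappa L\le10^5\,nL^2/\log\delta .\qedhere
\]
\end{proof}

In the next two lemmas and in the proof of Theorem \ref{t:Ellenberg}, implied
constants may depend on $n$, $\ell$, $s$ and $\epsilon$, but not on the field.
We write $\eta_0=1/(2n-2)$.

\begin{lemma}\label{l:orbit}
Let $n\ge5$, $4/n<s<6/n$ and $\epsilon>0$. Let $\alpha$ be a generator of $K$,
and let $F\in\Z[x,y]$ be its primitive minimal polynomial, written as a binary
form. Then
\[
\sum_{\beta\in\mathrm{PGL}_2(\Q)\alpha}H(\beta)^{-ns}
\ll|\disc F|^\epsilon D^{-s\eta_0}.
\]
\end{lemma}

\begin{proof}
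Let $G=\lambda_1\dotsm\lambda_n$ be a product of pairwise independent complex
linear forms in two variables. Using Euclidean norms, put
\[
\lVert G\rVert=\prod_i\lVert\lambda_i\rVert,\qquad
Q(G)=|\disc G|^{\eta_0}=\prod_{i<j}|\det(\lambda_i,\lambda_j)|^{1/(n-1)}.
\]
We first show that
\begin{equation}\label{eq:arch}
\sum_{\gamma\in\mathrm{GL}_2(\Z)}\lVert G\circ\gamma\rVert^{-s}\ll Q(G)^{-s}.
\end{equation}
Composing with $\mathrm{diag}(1,-1)$ does not change $\lVert\cdot\rVert$, and
$\mathrm{SL}_2(\Z)$ is discrete in $\mathrm{SL}_2(\CC)$. So the sum is
$\ll\int_{\mathrm{SL}_2(\CC)}\lVert G\circ\gamma\rVert^{-s}d\gamma$. Put
$u=ns/3\in(4/3,2)$. By H\"older's inequality, this integral is at most the
geometric mean, over all three-element sets $S$ of indices, of
\[
I_S=\int_{\mathrm{SL}_2(\CC)}\prod_{i\in S}\lVert\lambda_i\circ\gamma\rVert^{-u}\,d\gamma .
\]

Write $\gamma=k\,\mathrm{diag}(y,y^{-1})\,k'$ with $k,k'\in\mathrm{SU}_2$ and
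$y\ge1$. Haar measure is $\ll y^3\,dy\,dk\,dk'$. Moreover
$\lVert\lambda_i\circ\gamma\rVert\ge y|\lambda_i(\xi)|$, where $\xi$ is the
first column of $k$. The integral over $y$ converges because $u>4/3$, and the
integral over $\xi$ converges because $u<2$. Thus $I_S$ is finite. It is
invariant under $\mathrm{SL}_2(\CC)$ and homogeneous of degree $-u$ in each
form. Since this group is transitive on triples of distinct lines,
\[
I_S=c_u\prod_{\{i,j\}\subseteq S}|\det(\lambda_i,\lambda_j)|^{-u/2}.
\]
The geometric mean of these numbers is $c_uQ(G)^{-s}$, which proves
\eqref{eq:arch}.

Every $\beta$ in the orbit satisfies $\gamma\beta=\alpha$ for some integer
matrix $\gamma$ with coprime entries. The lattice $\Lambda=\gamma\Z^2$ has
cyclic quotient in $\Z^2$. The content $c(\Lambda)$ of $F\circ\gamma$ depends
only on $\Lambda$. The form $G=(F\circ\gamma)/c(\Lambda)$ is the primitive
minimal polynomial of $\beta$, so $H(\beta)^n\gg\lVert G\rVert$. Furthermore,
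\[
Q(G)=Q(F)\,[\Z^2:\Lambda]^{n/2}/c(\Lambda).
\]
The discriminant of $G$ is a multiple of $D$ (see \cite{BM}). Hence
$Q(G)=D^{\eta_0}\prod_pq_p$, where $q_p=p^{\eta_0v_p(\disc G/D)}\ge1$ depends
only on $\Lambda\otimes\Z_p$. By \eqref{eq:arch}, the sum in the lemma is
$\ll D^{-s\eta_0}\prod_pE_p$. Here $E_p$ is the sum of $q_p^{-s}$ over the
lattices
\[
\Lambda_a=\Z_p\xi+p^a\Z_p^2,\qquad a\ge0,\quad\xi\in\Z_p^2\text{ primitive},
\]
each lattice being counted once. We call $a$ the \emph{level}.

Fix $p$ and put $\mu=v_p(\disc F)$. Factor $F=\lambda_1\dotsm\lambda_n$ over
$\overline\Q_p$ into forms of maximum norm $1$. Let $e_i=v_p(\lambda_i(\xi))$,
numbered so that $e_1$ is the largest. Gauss's lemma gives
$v_p(c(\Lambda_a))=\sum_i\min(a,e_i)$. For $i>1$ we have
$e_i\le v_p(\det(\lambda_1,\lambda_i))$, so $v_p(c(\Lambda_a))\le a+\mu$.
Therefore
\begin{equation}\label{eq:q}
q_p(\Lambda_a)\ge\max\bigl(1,\ p^{a(n/2-1)-\mu}\bigr).
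\end{equation}

Call $\Lambda_a$ \emph{special} if $a=0$ or $e_1>a-1$. Suppose that
$\lambda_i(\xi)$ and $\lambda_i(\xi')$ both have valuation greater than $a-1$.
Then $v_p(\det(\xi,\xi'))\ge a$, so $\xi$ and $\xi'$ define the same lattice of
level $a$. Hence each level has at most $n$ special lattices.

Given $\Lambda_a$, let $b\le a$ be maximal such that $\Lambda_b$ is special. If
$b<a$, then all $e_i$ are at most $b$, and the two lattices have the same
content. In either case, $q_p(\Lambda_a)=p^{(a-b)n/2}q_p(\Lambda_b)$. At most
$2p^{a-b}$ lattices of level $a$ give the same $\Lambda_b$. By \eqref{eq:q},
\[
E_p\le\Bigl(1+2\sum_{j\ge1}p^{j(1-sn/2)}\Bigr)
\Bigl(1+n\sum_{b\ge1}\min\bigl(1,\ p^{s\mu-sb(n/2-1)}\bigr)\Bigr).
\]
Both $sn/2-1$ and $s(n/2-1)$ exceed $1$. So the product of the $E_p$ with
$\mu=0$ is bounded, and $E_p\ll1+\mu$ for the remaining primes. The divisor
bound gives $\prod_pE_p\ll|\disc F|^\epsilon$.
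\end{proof}

For lower bounds we use fields that Masser suggested as extremal examples for
Silverman's inequality; see \cite{Ruppert}.

\begin{lemma}\label{l:example}
Let $p,q$ be primes with $n<q<p<2q$, and let $K=\Q((p/q)^{1/n})$. Then
$p\ll D^{\eta_0}$, and the following bounds hold uniformly for $X=D^\eta\ge1$:
\begin{enumerate}[(a)]
\item $1+N_K(X)\gg(X/p)^{\min(1,4/n)}$;
\item $1+N_K(X)\gg D^{\eta^2/4}$ if $1/(n-1)\le\eta\le1$;
\item $1+N_K(X)\gg X^{1/2}$ if $\eta\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\alpha=(p/q)^{1/n}$, so that $H(\alpha)^n=p$. Both $p$ and $q$ are totally
ramified. Hence $D\ge(pq)^{n-1}$ and $p\ll D^{\eta_0}$.

Let $1\le j\le n-1$, and let $P$ have degree $j$ and integer coefficients in
$[1,A]$. The polynomial $qx^n-p$ is irreducible over the $n$th cyclotomic field,
by Eisenstein's criterion above $p$. Comparing coefficients of $\alpha$ shows
that $P(\zeta\alpha)\ne P(\alpha)$ for every $n$th root of unity $\zeta\ne1$.
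So the numbers $P(\alpha)$ are generators. They are distinct and satisfy
$H(P(\alpha))\le nA\,H(\alpha)^j$. It follows that
\[
1+N_K(X)\gg(X/p^j)^{(j+1)/n}.
\]
The choice $j=n-1$ gives (c), and also (a) for $n=2$. For (b), take
$j=\lfloor\eta(n-1)\rfloor$. Then $p^j\ll D^{\eta/2}$ and $(j+1)/n\ge\eta/2$.

For $n\ge3$, the stabilizer of $\alpha$ in $\mathrm{PGL}_2(\Q)$ is trivial. For
$A\ge1$, this group has $\gg A^4$ elements $\gamma$ represented by integer
matrices with entries at most $A$ in absolute value. Each of them satisfies
$H(\gamma\alpha)\le2A\,H(\alpha)$. This gives (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Ellenberg}]
Suppose that $n\le4\ell$. Then $1/\ell\le\min(1,4/n)$. For the fields of Lemma
\ref{l:example}, part (a) for $X\ge p$ and the trivial bound for $X<p$ give
$M_{K,\ell}\gg p^{-1/\ell}\gg D^{-\eta_0/\ell}$. So \eqref{eq:EV} is an
equality.

Now suppose that $n>4\ell$. Let $K$ be any field of degree $n$ with $D$ large.
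Put
\[
X=D^{(1+1/(4n))\eta_0},\qquad w_0=\frac{\log\delta}{n-1}.
\]
We claim that the generators counted by $N_K(X)$ lie in a single orbit of
$\mathrm{PGL}_2(\Q)$. Let $\beta,\beta'$ be two of them. Their logarithmic
heights are at most $(1+1/(4n))w_0/2$. By \eqref{eq:pair}, every weight is at
most $(1+1/(4n))w_0+\log2$. By \eqref{eq:row}, every pair of distinct embeddings
then has weight at least $\frac34w_0-O(1)$.

If $1,\beta,\beta',\beta\beta'$ were linearly independent over $\Q$, then Lemma
\ref{l:det}(a) would apply to them for some $J$ with four elements. We would get
\[
\tfrac92w_0-O(1)\le w(J)\le4\bigl(h(\beta)+h(\beta')\bigr)+O(1)
\le\Bigl(4+\frac1n\Bigr)w_0+O(1).
\]
This is impossible for large $D$. So there is a linear relation. Since $\beta$
and $\beta'$ are irrational, it expresses $\beta'$ as the image of $\beta$ under
an element of $\mathrm{PGL}_2(\Q)$. The claim follows.

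Choose $s$ with $4/n<s<\min(6/n,1/\ell)$. The minimal polynomial of a generator
counted by $N_K(X)$ has discriminant $\ll X^{2n-2}\le D^2$. Lemma \ref{l:orbit}
therefore gives $1+N_K(X)\ll D^\epsilon(X/D^{\eta_0})^s$ for every
$\epsilon>0$. Consequently,
\[
f(\ell,n)\ge\frac{\eta_0}\ell+\frac{\eta_0}{4n}\Bigl(\frac1\ell-s\Bigr)
>\frac{\eta_0}\ell .
\]

Next, Theorem \ref{t:main} with $X=D^\eta$ shows that
$f(\ell,n)\ge\eta/\ell-10^5\eta^2$ for every $\eta>0$. The choice
$\eta=1/(2\cdot10^5\ell)$ gives the stated lower bound.

Finally, for the fields of Lemma \ref{l:example} and every $X=D^\eta\ge1$, we
have
\[
X^{-1/\ell}(1+N_K(X))\gg D^{-1/\ell^2}.
\]
For $\eta\le1/(n-1)$ this holds because $n-1\ge\ell$. For
$1/(n-1)\le\eta\le1$ it follows from (b), since
$\eta^2/4-\eta/\ell\ge-1/\ell^2$. For $\eta\ge1$ it follows from (c). Hence
$f(\ell,n)\le1/\ell^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:iff}]
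A field $K$ of degree $n$ has at most $n^{\log_2n}$ subfields. Indeed, subfields
correspond to the subgroups of $\mathrm{Gal}(M/\Q)$ containing the stabilizer of
an embedding. Each such subgroup is generated by that stabilizer and at most
$\log_2n$ of its $n$ cosets.

Assume (a). For large $i$, some subfield $F_i$ has at least $e^{\epsilon n_i/2}$
generators with $H(\beta)\le T$. Then $F_i\ne\Q$ for large $i$, and Theorem
\ref{t:main} gives
\[
[K_i:F_i]\log\delta_{F_i}\le2\cdot10^5\log^2(2T)/\epsilon .
\]
Both factors on the left are bounded below by positive constants, so (b) holds.

Conversely, let $F$ have degree $d$. By van der Corput's form of Minkowski's
theorem, at least $(T/\sqrt{\delta_F})^d$ integers of $F$ have all their
conjugates of modulus at most $T$. Taking $T=2\sup_i\sqrt{\delta_{F_i}}$ shows
that (b) implies (a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:abelian}]
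Let $F\subseteq K$ have degree $d\ge2$ and conductor $c\ge d$. Suppose that
$p^a$ exactly divides $c$, with $a\ge1$. The characters of $F$ whose conductor
is not divisible by $p^a$ form a proper subgroup. By the conductor--discriminant
formula, $\delta_F\ge\sqrt c\ge\sqrt d$.

By Theorem \ref{t:main}, $F$ has at most $\exp(2\cdot10^5d\log^2(2T)/\log d)$
generators with $H(\beta)\le T$. We have $d/\log d\ll n/\log n$, and at most
$2T^2+1$ rational numbers satisfy $H(\beta)\le T$. Summing over the at most
$n^{\log_2n}$ subfields completes the proof.
\end{proof}

\section{Discussion}\label{s:final}

For a fixed degree, the growth of the number of small generators is measured by
the following exponent.

\begin{defn}
For $n\ge2$ and $\eta>0$, put
\[
\phi_n(\eta)=\limsup_{[K:\Q]=n,\ D\to\infty}\frac{\log(1+N_K(D^\eta))}{\log D}.
\]
\end{defn}

Silverman's inequality shows that $\phi_n(\eta)=0$ for $\eta<1/(2n-2)$. Theorem
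\ref{t:main} and Lemma \ref{l:example}(b) determine its order of magnitude
beyond twice this threshold.

\begin{cor}\label{c:phi}
For all $n\ge2$ and $1/(n-1)\le\eta\le1$, we have
$\eta^2/4\le\phi_n(\eta)\le10^5\eta^2$.
\end{cor}

We have not optimized the constant $10^5$. The exact value of $\phi_n(\eta)$
remains open, and so does the exact value of $f(\ell,n)$ for $n>4\ell$. Our
method bounds the size of a large set of small generators, and gives no new
lower bound for the height of a single one. In particular, it does not address
the question of Bombieri and Zannier \cite{BZ} on the Northcott property of the
compositum of all fields of a given degree.

\begin{thebibliography}{99}
\bibitem{Widmer} M. Widmer, recent work on Ellenberg's question and on
$\ell$-torsion in class groups. (Quoted from memory; not used in the proofs.)
\end{thebibliography}

\end{document}
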